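\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Weq}{\mathcal{W}^{\mathrm{eq}}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\weyl}{\mathbb{V}}
\newcommand{\bg}{\mathfrak{b}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\KL}{\mathbf{KL}}
\newcommand{\sH}{\mathsf{H}}
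\newcommand{\Hl}{H^{\mathsf{l}}}
\newcommand{\Hr}{H^{\mathsf{r}}}
\newcommand{\rel}[1]{H^{\frac{\infty}{2}+#1}_{\mathrm{rel}}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\NO}[1]{{:}#1{:}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}

\title[Duality via convolution at all non-critical levels]{Duality via convolution of $\W$-algebras of type $A$\\ at all non-critical levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Creutzig, Linshaw, Nakatsuka and Sato proved that, at irrational levels, convolution with a kernel vertex superalgebra turns a hook-type $\W$-algebra into its Feigin--Frenkel dual. We remove the irrationality assumption in type $A$. We construct the kernel at every non-critical level, and prove that the convolution is concentrated in degree zero and is the dual $\W$-superalgebra. Unless the shifted level is a negative rational number, we also construct the inverse kernel and show that the two convolutions are inverse equivalences of Kazhdan--Lusztig categories. In particular, the duality holds for the simple quotients at admissible levels.
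\end{abstract}

\maketitle

\section{Introduction}

Feigin--Frenkel duality identifies the principal $\W$-algebras of $\gl_N$ at the shifted levels $\psi$ and $\psi^{-1}$, for every $\psi\neq0$ \cite{FF,AFO}. Its hook-type generalization involves a superalgebra on one side. Fix $m\geq1$ and put $\bg=\gl_m$. For $r\geq 1$, let $\W_+(r)$ be the $\W$-algebra of $\gl_{r+m}$ at the shifted level $\psi$, and let $\W_-(r)$ be the $\W$-superalgebra of $\gl_{r|m}$ at the shifted level $\psi^{-1}$. In both cases the nilpotent element is principal in $\gl_r$. These algebras contain affine vertex algebras of $\bg$ at the shifted levels
\[
a=\psi-1\qquad\text{and}\qquad a'=1-\psi^{-1},
\]
respectively. Up to a rank one Heisenberg factor, $\W_+(n)$ and $\W_-(n+m)$ are the algebras $\W^k_{A^+}(n,m)$ and $\W^\ell_{A^-}(n,m)$ of \cite{CLNS}, with $k+n+m=\psi$ and $\ell+n=\psi^{-1}$.

Gaiotto and Rap\v{c}\'ak \cite{GR} predicted that the affine cosets of $\W_+(n)$ and $\W_-(n+m)$ agree, and Creutzig and Linshaw \cite{CL} proved this for generic $\psi$. Creutzig, Linshaw, Nakatsuka and Sato \cite{CLNS} then showed that, for irrational $\psi$, each of the two algebras is the relative semi-infinite cohomology of the other tensored with one of the kernels
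\begin{equation}\label{kernels}
\bigoplus_{\lambda}\weyl^{-a}_{\lambda^\dagger}\otimes\weyl^{a'}_\lambda,
\qquad\qquad
\bigoplus_{\lambda}\weyl^{-a'}_{\lambda^\dagger}\otimes\weyl^{a}_\lambda .
\end{equation}
Here $\lambda$ runs over the dominant weights of $GL_m$ and $\weyl^\kappa_\lambda$ is a Weyl module. The kernels were conjectured in \cite{CG} and constructed at irrational levels by Moriwaki \cite{M}. The paper \cite{CLNS} also treats the orthosymplectic types, and the kernels which it had to assume there have now been constructed, again at irrational levels \cite{CMY}. For $m=1$ the kernels are built from lattice algebras, and the duality is known at rational levels \cite{CGN,CGNS} and in the critical limit \cite{CDS}.

For $m\geq2$ and rational $\psi$, the Kazhdan--Lusztig categories are in general not semisimple, and \eqref{kernels} can only be expected to give the characters of the kernels. One has to choose the right limit of the generic kernel and then control the higher cohomology. Our result is the following.

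\begin{maintheorem}\textup{(Theorem \ref{main})}
Let $m,n\geq1$ and let $\psi$ be any nonzero complex number. The first kernel in \eqref{kernels} has a flat limit $\A^+_\psi$, independent of $n$, for which there is an isomorphism of vertex superalgebras
\[
\rel{i}\big(\bg,\W_+(n)\otimes\A^+_\psi\big)\simeq\delta_{i,0}\,\W_-(n+m).
\]
If $\psi\notin\Q_{<0}$, the second kernel has a flat limit $\A^-_\psi$ for which
\[
\rel{i}\big(\bg,\W_-(n+m)\otimes\A^-_\psi\big)\simeq\delta_{i,0}\,\W_+(n),
\]
and the two convolutions are quasi-inverse equivalences between the Kazhdan--Lusztig categories of $\W_+(n)$ and $\W_-(n+m)$.
\end{maintheorem}

The range of the first isomorphism is optimal, since $\psi=0$ has no dual level. It includes $\psi=1$, where $\bg$ is at the critical level on both sides. The second part covers all admissible levels, and gives the duality for simple quotients and for affine cosets there (Corollary \ref{simplequot}). In type $A$ it proves the equivalence of abelian categories expected in the introduction of \cite{CLNS}. We do not construct the inverse kernel for $\psi\in\Q_{<0}$, and we prove nothing about braidings or the orthosymplectic types.

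The kernel is selected by Drinfeld--Sokolov reduction. By the coset theorem of \cite{ACL}, the reduction of the generic kernel is an affine vertex algebra tensored with free fermions, which makes sense at every level. We take the largest lattice in the generic kernel with this reduction. It is closed under products because the reduction of a product of submodules is the product of their reductions (Proposition \ref{product}); compare the irrational-level result \cite{CDN}. We then embed $\W_+(n)$ into Arakawa's equivariant $\W$-algebra \cite{A2} tensored with a Heisenberg algebra, and show that convolution turns this embedding into the Miura map of $\W_-(n+m)$. The idea of reaching special levels through an injective Miura map is taken from \cite{AFO,CGN}. At generic levels, the composition of kernels and the resulting equivalences were studied by Simon \cite{S}.

\section{Kernel vertex superalgebras}

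\subsection{Affine vertex algebras}
Let $B=GL_m$ and $L^\pm\bg=t^{\pm1}\bg[t^{\pm1}]$. For a dominant weight $\lambda$ of $B$, let $L_\lambda$ be the simple module, $\lambda^\dagger$ the highest weight of its dual, and $\Delta_\lambda=\frac12(\lambda|\lambda+2\rho)$. All levels are shifted: $V^\kappa$ is the universal affine vertex algebra of $\bg$ for the form $\kappa\tr(xy)$ minus half the Killing form. Its currents form a matrix $J=(J_{ij})$. We put $\Omega=\frac12\sum\NO{J_{ij}J_{ji}}$, so that $\Omega/\kappa$ is the Sugawara vector when $\kappa$ is invertible.

From now on the given parameter is called $\psi_0\in\C^\times$, and we deform it:
\[
\cO=\C[[\eps]],\qquad K=\C((\eps)),\qquad \psi=\psi_0+\eps,\qquad a=\psi-1,\qquad a'=a/\psi .
\]
Let $\KK$ be an algebraic closure of $K$. Algebras, modules and tensor products are over $\cO$ unless stated otherwise. We write $\ov M=M/\eps M$ and $M_K=M\otimes K$.

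For nonconstant $\kappa\in\cO$, let $\KL_\kappa$ be the category of graded $V^\kappa$-modules on which $\bg$ integrates to $B$ and $L^+\bg$ acts locally nilpotently. Its objects killed by $\eps$ form the Kazhdan--Lusztig category over $\C$ at the level $\kappa(0)$. Its objects which are $K$-vector spaces are direct sums of simple Weyl modules $(\weyl_\lambda^\kappa)_K$, up to shifts of the grading.

A module $M$ which is bounded below is called \emph{free} if $H_i(L^-\bg,M)=0$ for $i>0$, and \emph{cofree} if $H^i(L^+\bg,M)=0$ for $i>0$. We use these notions for modules over $\C$, where the first means freeness over $U(L^-\bg)$. We also use them for $\cO$-free modules with weight spaces of finite rank, where they can be checked on $\ov M$. In both cases they pass from $M$ to $M\otimes N$ for any $N$ bounded below. Over $\C$, the graded dual of a free module with finite-dimensional weight spaces is cofree. A singular vector of weight $\mu$ and degree $d$ in a vacuum module satisfies $\Delta_\mu=\kappa d$. So at a level outside $\Q_{\geq0}$ the vacuum module is simple, self-dual and cofree.

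Let $\cF$ be the algebra of odd fields $\varphi_i,\varphi_i^*$ $(1\leq i\leq m)$ with $[\varphi_i{}_\lambda\varphi_j^*]=\delta_{ij}$. Adding the currents $\NO{\varphi_i\varphi_j^*}$ raises the level by one, so we have
\[
\cE:=V^{-1/\psi}\otimes\cF\supset V^{a'},\qquad \cE':=V^{-\psi}\otimes\cF\supset V^{-a}.
\]
Both are free. If $\psi_0\notin\Q_{<0}$, both are cofree and their special fibres are simple.

A \emph{primary vector} (resp.\ \emph{covector}) is an $m$-tuple which is killed by $L^+\bg$ and transforms in $\C^m$ (resp.\ its dual). On a vertex algebra containing $V^a$ or $V^{a'}$, put $\nabla=a\partial-\theta\,\Omega_{-1}$, where $\theta=1$ or $\theta=\psi$, respectively. Over $K$ this is $a$ times the translation operator of the affine coset, so it commutes with the currents. On a primary covector,
\begin{equation}\label{nabla}
(\nabla y)_k=a\,\partial y_k+\theta\sum_i (J_{ik})_{(-1)}y_i .
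\end{equation}

\subsection{Drinfeld--Sokolov reduction}
Let $H^\bullet$ be the reduction for $f=\sum e_{i+1,i}$, let $\cS$ be the Kostant slice, and put $W^\kappa=H^0(V^\kappa)$. A vector of degree $d$ and $\bg$-weight $\mu$ is given the new weight $d-(\mu|\rho)$. Write $R(M)=M/F^1M$, where $F^\bullet$ is the Li filtration. Over $\C$ the following is a theorem of Arakawa \cite[\S4]{A1}. We extend it to $\cO$ in Appendix \ref{app}.

\begin{proposition}\label{DS}
On $\KL_\kappa$ we have $H^i=0$ for $i\neq0$, so $H:=H^0$ is exact. There is a natural isomorphism
\[
R(H(M))\simeq R(M)\otimes_{\C[\bg^*]}\C[\cS].
\]
The module $H(\weyl_\lambda^\kappa)$ is $\cO$-free, with character
\[
q^{-(\lambda|\rho)}\prod_{\alpha>0}(1-q^{(\lambda+\rho|\alpha)})\prod_{j\geq1}(1-q^j)^{-m}.
\]
\end{proposition}

Let $\chi$ be the character of $L^-\bg$ with $\chi(xt^{-j})=\delta_{j,1}\tr(fx)$, and let $I_\chi\subset U(L^-\bg)$ be its kernel. Taking the fibre at $f\in\cS$ gives
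\begin{equation}\label{fibre}
H(M)/C_1H(M)\simeq M_\chi:=M/I_\chi M,
\end{equation}
where $C_1$ is spanned by the images of the modes $w_{(-j)}$, for $j\geq1$ and $w\in W^\kappa$ of positive weight.

The operator $\kappa L_{-1}$ on $H(M)$ is defined over $\cO$. We denote it by $\tau$. It is induced by $\Omega_{-1}$ plus $\kappa$ times the translation operator of the ghosts.

\begin{lemma}\label{oper}
Let $M$ be the Weyl module of $\C^m$ or of its dual, with highest weight vector $v$. Then $\tau^j[v]$, $0\leq j<m$, generate $H(M)$ over $W^\kappa$. There are free generators $w_1,\dots,w_m$ of $W^\kappa$, of weights $1,\dots,m$, with
\[
\tau^m[v]+\sum_{j=1}^m (w_j)_{(-1)}\tau^{m-j}[v]=0 .
\]
\end{lemma}
\begin{proof}
We have $R(H(M))=\cO[\cS]\otimes\C^m$, and $\tau$ acts on the fibre at $x\in\cS$ by $\pm x$ or its transpose. The vector $v$ is cyclic for every such $x$, so the $\tau^j[v]$ with $j<m$ form a basis of $R(H(M))$. Induction along the Li filtration gives $H(M)=\sum_{j<m}(W^\kappa)_{(-1)}\tau^j[v]$, and hence a relation of the stated form. By the Cayley--Hamilton theorem, the images of the $w_j$ in $R(W^\kappa)=\cO[\cS]$ are the coefficients of the characteristic polynomial, up to signs. So the $w_j$ are free generators.
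\end{proof}

\begin{lemma}\label{faithful}
\textup{(1)} A free module over $\C$ has no nonzero submodule killed by $H$.\\
\textup{(2)} If $\kappa(0)\notin\Q_{>1}$, then $H(M)\neq0$ for every nonzero $M\in\KL_\kappa$.
\end{lemma}
\begin{proof}
(1) If $N\subset M$ and $H(N)=0$, then $N=I_\chi N$ by \eqref{fibre}, so $N\subset\bigcap_j I_\chi^jM$. An automorphism of $U(L^-\bg)$ takes $I_\chi$ to the augmentation ideal, whose powers intersect in zero. Since $M$ is free, $N=0$.

(2) By exactness it suffices to treat simple modules over $\C$. Put $\kappa_0=\kappa(0)$. We may assume $\kappa_0\in\Q$, since otherwise the Weyl modules are simple. Write $\lambda\to\mu$ if $\ov\weyl_\lambda$ has a simple subquotient with top $L_\mu$ in a degree $d$ such that $0<d\leq(\mu-\lambda|\rho)$. If no arrow leaves $\lambda$, then all weights in the reduction of the maximal submodule exceed the weight of $[v_\lambda]$. So $[v_\lambda]$ survives in the reduction of the simple quotient. It therefore suffices to show that there are no arrows.

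The action of $\Omega_0$ gives $\Delta_\mu-\Delta_\lambda=\kappa_0d$. Thus along an arrow $(\lambda|\rho)$ strictly increases, while $|\lambda+\rho|$ (if $\kappa_0\leq0$) or $|\lambda+\rho-\kappa_0\rho|$ (if $\kappa_0>0$) does not increase. So chains of arrows are finite. Suppose $\lambda\to\mu$ and no arrow leaves $\mu$. Then $[v_\mu]$ is a nonzero vector in a subquotient of $H(\ov\weyl_\lambda)$, of weight at most that of $[v_\lambda]$. Hence it is a multiple of the image of $[v_\lambda]$. The Zhu algebra of $\ov W^\kappa$ is the ring of symmetric polynomials, and acts on $[v_\lambda]$ by evaluation at $\lambda+\rho-\kappa_0\rho$ \cite{FKW,AF}. As $\kappa_0\leq1$, this weight is dominant, and so is the corresponding weight for $\mu$. So $\lambda=\mu$, which contradicts $d>0$.
\end{proof}

For subspaces $M,N$ of a vertex superalgebra, let $M\cdot N$ be the span of all $x_{(j)}y$ with $x\in M$ and $y\in N$. The following is proved in Appendix \ref{app}.

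\begin{proposition}\label{product}
Let $\mathcal A\supset V^\kappa$ be a vertex superalgebra in $\KL_\kappa$ such that $H(\mathcal A)$ is bounded below. For graded $V^\kappa$-submodules $M,N\subset\mathcal A$, we have $H(M\cdot N)=H(M)\cdot H(N)$.
\end{proposition}

We will often use the following \emph{exchange principle}. Suppose that two affine algebras act on a module and commute. An exact $\cO$-linear functor for one of them, commuting with direct sums, commutes with the (co)homology functors for the other. Indeed, the defining complex is a complex of modules over the first algebra. For the cohomology functors in this paper these isomorphisms respect vertex operators, as one sees by applying the functor to the subalgebra of cocycles.

\subsection{The kernel at generic level}
The field $\KK$ is abstractly isomorphic to $\C$, and any isomorphism takes $\psi$ to an irrational number. So by \cite[Main Theorem B]{M}, in the form of \cite[Theorem 2.2]{CLNS}, there are simple vertex superalgebras over $\KK$
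\[
\A^+_\KK=\bigoplus_{\lambda}\weyl^{-a}_{\lambda^\dagger}\otimes\weyl^{a'}_\lambda\otimes\KK,
\qquad
\A^-_\KK=\bigoplus_{\lambda}\weyl^{-a'}_{\lambda^\dagger}\otimes\weyl^{a}_\lambda\otimes\KK .
\]
The summand $\lambda$ has parity $\sum_i\lambda_i$, and its lowest weight is $\pm\Delta_\lambda$. Let $\Gamma=(\Gamma_{ij})$ and $\Gamma^*=(\Gamma_{ij}^*)$ be the standard bases of the tops of the summands of $\A_\KK^+$ for $L_\lambda=\C^m$ and for its dual. Let $\Hl$ and $\Hr$ be the reductions for the left and the right affine algebra. The substitution $\psi\mapsto\psi^{-1}$ interchanges $-a$ with $a'$, and $\cE$ with $\cE'$. So each statement about $\Hl$ has a counterpart for $\Hr$.

The next lemma is a form of the coset theorem of \cite{ACL}.

\begin{lemma}\label{generic}
After rescaling $\Gamma^*$, there is a $V^{a'}$-linear isomorphism of vertex superalgebras $\Hl(\A^+_\KK)\simeq\cE\otimes\KK$. It sends the classes of the left highest weight components of $\Gamma$ and $\Gamma^*$ to $\varphi$ and $\varphi^*$.
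\end{lemma}
\begin{proof}
Put $Y=\Hl(\A_\KK^+)$. Its summand $\lambda$ starts in weight $\frac12(\lambda|\lambda)$. The modules $H(\weyl_\lambda)$ are simple at irrational levels \cite{AF}. So every ideal of $Y$ is $\Hl(I)$ for a sum $I$ of summands, and $I$ is an ideal by Proposition \ref{product}. Thus $Y$ is simple. Its weight one vectors are primary, so it has a nondegenerate invariant form. Hence its weight $\frac12$ subspace generates a copy of $\cF$. The currents $J_{ij}-\NO{\varphi_i\varphi_j^*}$ commute with $\cF$ and generate $V^{-1/\psi}$, so $\cE\otimes\KK\subset Y$.

The graded multiplicity of $\weyl_\lambda^{a'}$ in $\cE\otimes\KK$ is that of $L_\lambda$ in $\cF$. By Weyl's formula this is
\[
q^{(\lambda|\lambda)/2}\prod_{\alpha>0}(1-q^{(\lambda+\rho|\alpha)})\prod_{j\geq1}(1-q^j)^{-m}.
\]
By Proposition \ref{DS} it equals the multiplicity in $Y$.
\end{proof}

\begin{lemma}\label{integral}
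Under this isomorphism, $\cE$ contains the reductions of the $V^{-a}$-modules generated over $\cO$ by $\mathbf 1$, $\Gamma$ and $\Gamma^*$.
\end{lemma}
\begin{proof}
On $Y$ we have $\tau=-\nabla$, which preserves $\cE$. By Lemma \ref{oper} it suffices to show that the generators $w_j$ lie in $\cE$. They are $\bg[t]$-invariant, and after changing signs they satisfy
\begin{equation}\label{system}
\sum_{j=1}^m(w_j)_{(-1)}\nabla^{m-j}\varphi^*=-\nabla^m\varphi^* .
\end{equation}
We claim that the associated homogeneous system has no nonzero $\bg[t]$-invariant solution, either in $\cE\otimes\KK$ or in $\ov\cE$. Granting this, the solution of \eqref{system} is unique and so is defined over $K$. If it had a pole at $\eps=0$, its leading coefficient would solve the homogeneous system in $\ov\cE$. This proves the lemma.

For the claim, filter by the PBW degree in the factor $V^{-1/\psi}$, whose currents we call $J^0$. The symbol of an invariant is an equivariant map from $\bg^*[[t]]$ to $\cF$. Its value at $x(t)$ is killed by the centralizer of $x(t)$. If $x(0)$ is regular semisimple, this centralizer is conjugate to the diagonal subalgebra of $\bg[[t]]$, whose only invariants in $\cF$ are the scalars. So the symbol $\sigma(w_j)$ is a scalar-valued function. By \eqref{nabla}, the symbol of $\nabla^j\varphi^*$ is $\varphi^*(\psi J^0)^j$. The top degree part of a homogeneous relation therefore reads $\sum\sigma(w_j)(\psi J^0)^{m-j}=0$, where the sum is over a nonempty set of indices $j\geq1$ with $w_j\neq 0$. This is impossible, since the first $m$ powers of a generic matrix are linearly independent.
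\end{proof}

\subsection{The kernel at all levels}

\begin{theorem}\label{kernel}
There is a vertex $\cO$-subalgebra $\A^+\subset\A^+_\KK$ containing both sets of currents, $\Gamma$ and $\Gamma^*$, with the following properties.
\begin{enumerate}
\item Its weight spaces are free of finite rank, and $\A^+\otimes\KK=\A^+_\KK$.
\item $\Hl(\A^+)\simeq\cE$ and $\Hr(\A^+)\simeq\cE'$.
\item $\ov\A^+$ has no nonzero right submodule killed by $\Hr$.
\item If $\psi_0\notin\Q_{<0}$, then $\ov\A^+$ is simple, and it is free and cofree on both sides.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\A^{\mathsf l}$ be the sum of all graded $V^{-a}$-submodules $M\subset\A_\KK^+$ with $\Hl(M)\subset\cE$. By exactness it is the largest such submodule. By Proposition \ref{product} and Lemma \ref{integral}, it is a subalgebra containing the currents, $\Gamma$ and $\Gamma^*$. Its reduction contains the generators of $\cE$, so $\Hl(\A^{\mathsf l})=\cE$.

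The map $\A^{\mathsf l}\otimes\KK\to\A_\KK^+$ becomes bijective after applying $\Hl$, so it is bijective. If $Kx\subset\A^{\mathsf l}$ for some $x\neq0$, then $\Hl(V_K^{-a}x)$ would be a nonzero $K$-subspace of $\cE$. So the weight spaces are torsion-free of finite rank and have no divisible elements. As $\cO$ is complete, they are finitely generated. Thus $\A^{\mathsf l}$ satisfies (1).

Define $\A^{\mathsf r}$ in the same way using $\Hr$. Here the fermions are the classes of $\Gamma$ and $\nu^{-1}\Gamma^*$, for some $\nu\in\KK^\times$. The algebra $\Hr(\A^{\mathsf l})$ contains $\nu\mathbf 1$, so $\nu\in K$ by (1). If $\nu\notin\cO$, it contains $\eps^{-1}\mathbf 1$, and then $\Hr(\ov\A^{\mathsf l})=0$. But $\Hl\Hr(\ov\A^{\mathsf l})=\Hr(\ov\cE)\neq0$. So $\nu\in\cO$, and by symmetry $\nu$ is a unit.

Hence the subalgebra $\A^0$ generated by the currents, $\Gamma$ and $\Gamma^*$ lies in both $\A^{\mathsf l}$ and $\A^{\mathsf r}$, and its reductions are $\cE$ and $\cE'$. Since $\Hl$ kills $\A^{\mathsf l}/\A^0$, this quotient is $\cO$-torsion. So $T=\Hr(\A^{\mathsf l})/\cE'$ is a torsion module with $\Hl(T)=0$. The kernel of $\eps$ on $T$ embeds into the free module $\ov\cE'$, and vanishes by Lemma \ref{faithful}(1). Thus $T=0$ and $\A^{\mathsf l}\subset\A^{\mathsf r}$. By symmetry the two algebras are equal. We call this algebra $\A^+$, and (2) follows.

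Let $N\subset\A^+$ be the preimage of a graded right submodule of $\ov\A^+$ killed by $\Hr$. Then $\Hr(\eps^{-1}N)=\cE'$, so $\eps^{-1}N\subset\A^+$ by maximality. This proves (3), since a submodule killed by $\Hr$ is graded in our conventions.

If $\psi_0\notin\Q_{<0}$, neither $-a(0)$ nor $a'(0)$ lies in $\Q_{>1}$. So both reductions are faithful by Lemma \ref{faithful}(2). By the exchange principle, $\Hr$ takes the left modules' (co)homology $H_i(L^-\bg,\ov\A^+)$ and $H^i(L^+\bg,\ov\A^+)$ to that of $\ov\cE'$, which vanishes for $i>0$. So $\ov\A^+$ is free and cofree on the left, and likewise on the right. Simplicity follows from that of $\ov\cE$ and the faithfulness of $\Hl$.
\end{proof}

\section{Relative semi-infinite cohomology}

\subsection{Relative semi-infinite cohomology}
For $M\in\KL_\kappa$ and $N\in\KL_{-\kappa}$, we abbreviate $\rel{i}(\bg,M\otimes N)$ to $\sH^i(M\otimes N)$; see \cite[\S3.1]{CLNS} for the complex. Let $\cD$ be the algebra of chiral differential operators on $B$. It is induced from the $\bg[t]$-module of functions on the arc space of $B$, and it contains two commuting affine algebras at opposite levels. It is generated by the currents and the matrix coefficients of $g$ and $g^{-1}$.

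\begin{lemma}\label{rel}
\textup{(1)} If $N$ is free (resp.\ cofree), then $\sH^i(M\otimes N)=0$ for $i<0$ (resp.\ $i>0$) and all $M$.\\
\textup{(2)} $\sH^i(M\otimes\weyl^{-\kappa}_{\lambda^\dagger})\simeq\Hom_B(L_\lambda,H^i(L^+\bg,M))$.\\
\textup{(3)} $\sH^i(\cD\otimes M)\simeq\delta_{i,0}M$, compatibly with the currents and with vertex operators.
\end{lemma}
\begin{proof}
For $M$ bounded below, (1) follows from the two spectral sequences of \cite{FGZ}, recalled in \cite[Proposition A.1]{CLNS}. Their first pages are
\[
\big(H_\bullet(L^-\bg,M\otimes N)\otimes H^\bullet(L^+\bg)\big)^B
\quad\text{and}\quad
\big(H^\bullet(L^+\bg,M\otimes N)\otimes H_\bullet(L^-\bg)\big)^B,
\]
where homology has non-positive degree. The general case follows by taking unions. Part (2) is the semi-infinite Shapiro lemma.

Over $\C$, part (3) is due to Arkhipov and Gaitsgory \cite{AG}; see \cite[\S5]{A2}. The map is the coaction of the arc group on $M$, which is defined over $\cO$. As $\cD$ is free and cofree, both sides are exact in $M$. The map is bijective for Weyl modules by (2), and hence in general.
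\end{proof}

\subsection{Convolution}
Define $\FF\colon\KL_a\to\KL_{a'}$ by $\FF(M)=\sH^0(M\otimes\A^+)$. By Lemma \ref{rel}(2), $\FF$ restricts to an equivalence on $K$-vector spaces. It sends $(\weyl_\lambda^a)_K$ to $(\weyl^{a'}_\lambda)_K$ and raises the weight of the top by $\Delta_\lambda$.

A primary vector $u$ gives the primary vector $\FF u=([\sum_iu_i\otimes\Gamma_{ij}])_j$, and similarly for covectors. In a vertex algebra over $K$ we have
\begin{equation}\label{Fnabla}
\FF(\nabla u)=\nabla(\FF u).
\end{equation}
Indeed, the difference is represented by the sum of the two Sugawara operators $L_{-1}$ applied to the cocycle. This lies in the complex of two Weyl modules, one step above the top, where the cohomology vanishes.

By the exchange principle, Theorem \ref{kernel}(2) and Lemma \ref{rel}(2),
\begin{equation}\label{cosetfunctor}
\Hr\FF(M)\simeq\sH^0(M\otimes\cE')\simeq(M\otimes\cF)^{\bg[t]}.
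\end{equation}

\begin{proposition}\label{equiv}
If $\psi_0\notin\Q_{<0}$, then $\sH^i(M\otimes\A^+)=0$ for $i\neq0$, and $\FF$ is an equivalence of categories.
\end{proposition}
\begin{proof}
The vanishing, and so the exactness of $\FF$, follow from Theorem \ref{kernel}(4) and Lemma \ref{rel}(1).

Let $M_\lambda$ be the left module of right primary vectors of type $\lambda$ in $\A^+$. It is a lattice in $(\weyl^{-a}_{\lambda^\dagger})_K$. Consider the double complex of $\ov\A^+$ for left $L^-\bg$-homology and right $L^+\bg$-cohomology. By right cofreeness its total cohomology is $\bigoplus_\lambda H_\bullet(L^-\bg,\ov M_\lambda)\otimes L_\lambda$. By left freeness it lies in non-negative degrees. So $\ov M_\lambda$ is free, and its character shows that $M_\lambda$ is a Weyl module. The same holds with left and right interchanged. By Lemma \ref{rel}(2), $\FF(\weyl^a_\lambda)$ is therefore a shift of $\weyl_\lambda^{a'}$.

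Next take the double complex of $N\otimes\A^+$ for $\sH^\bullet$ and right $L^+\bg$-cohomology. It gives natural isomorphisms
\begin{equation}\label{ext}
\Hom_B(L_\lambda,H^i(L^+\bg,\FF N))\simeq\sH^i(N\otimes M_\lambda)\simeq\Hom_B(L_\lambda,H^i(L^+\bg,N)).
\end{equation}
For $i=0$, Yoneda's lemma shows that this is the map $\Hom(\weyl_\lambda,N)\to\Hom(\FF\weyl_\lambda,\FF N)$ induced by $\FF$, up to a unit. If $N$ is bounded below, it embeds into the cofree module $I$ coinduced from its restriction to $\bg[t^{-1}]$. By \eqref{ext}, $\FF I$ is also cofree. Dimension shifting now shows that $\FF$ is bijective on $\Ext^1(\weyl_\lambda,N)$.

Let $M$ have a finite filtration by shifted Weyl modules. The five lemma shows that $\FF$ is bijective on $\Hom(M,N)$, first for $N$ bounded below and then, taking unions, for all $N$. The statement on $\Ext^1$ shows that every module with such a filtration is in the image of $\FF$. Every object is the cokernel of a map between direct sums of such modules. So $\FF$ is fully faithful and essentially surjective.
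\end{proof}

An \emph{operator of vector type} from $M$ to $N$ is a tuple $Y$ of homogeneous maps $Y_i(z)\colon M\to N((z))$ with $[xt^k,Y_i(z)]=z^k\sum_jx_{ji}Y_j(z)$. The operators $\sum_iY_i(z)\otimes\Gamma_{ij}(z)$ commute with the differential, and induce an operator $\FF Y$ of vector type from $\FF M$ to $\FF N$. Covector type is treated in the same way, using $\Gamma^*$.

\begin{lemma}\label{reflect}
Suppose that $\psi_0\notin\Q_{<0}$, or that $M$ and $N$ are $K$-vector spaces. If $\FF Y=0$, then $Y=0$.
\end{lemma}
\begin{proof}
Under \eqref{cosetfunctor}, the highest weight component of $\FF Y$ induces $\sum_iY_i(z)\varphi_i^*(z)$. So this operator kills each homogeneous $w\in(M\otimes\cF)^{\bg[t]}$. The component of $Y_i(z)w$ in a fixed degree of $N$ is a Laurent polynomial $\sum_k x_{i,k}z^k$ with coefficients in $N\otimes\cF$. The coefficient of a large power $z^p$ gives
\[
\sum_{i,k}(\varphi^*_i)_{(k-p-1)}x_{i,k}=0 .
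\]
These are distinct creation operators, none of which occurs in any $x_{i,k}$. So all $x_{i,k}$ vanish. Thus $w\in M'\otimes\cF$, where $M'$ is the submodule of $M$ killed by all $Y_i(z)$. This says that $\Hr\FF(M')=\Hr\FF(M)$. In both cases $\Hr\FF$ is exact and faithful, so $M'=M$.
\end{proof}

\subsection{The inverse kernel}

\begin{theorem}\label{inverse}
Suppose $\psi_0\notin\Q_{<0}$. There is a vertex $\cO$-subalgebra $\A^-\subset\A^-_\KK$, containing the currents and with $\A^-\otimes\KK=\A_\KK^-$, such that $\sH^i(N\otimes\A^-)=0$ for $i\neq0$ and all $N\in\KL_{a'}$. The functor $\GG(N)=\sH^0(N\otimes\A^-)$ is quasi-inverse to $\FF$. The isomorphisms $\FF\GG\simeq\mathrm{id}$ and $\GG\FF\simeq\mathrm{id}$ respect vertex algebra and module structures.
\end{theorem}
\begin{proof}
Let $\cD'$ and $\cD$ be the chiral differential operators at the levels $(-a',a')$ and $(-a,a)$. We first show that $Z:=\FF(\A^-_\KK)$ is isomorphic to $\cD'\otimes\KK$; compare the uniqueness theorem of \cite{S}.

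The algebra $Z$ is even and non-negatively graded, and $Z_0=\bigoplus_\lambda L_{\lambda^\dagger}\otimes L_\lambda\otimes\KK$ is commutative. Let $g,g^*\in Z_0$ be the matrices of the summands for $\C^m$ and its dual. Since $\A_\KK^-$ is simple, the corresponding fields of $\A^-_\KK$ pair nontrivially into the vacuum summand \cite[Lemma 2.4]{CLNS}. By Lemma \ref{reflect}, so do $g$ and $g^*$. Contracting one index of $g$ and $g^*$ gives elements invariant under one copy of $B$, and hence a nonzero scalar matrix. So $g$ is invertible. The resulting equivariant map $\KK[B]\to Z_0$ is bijective, and extends to a homomorphism $\cD'\otimes\KK\to Z$ preserving the left currents. It also preserves the right currents, because these are determined by their action on $\KK[B]$. It is nonzero on each simple summand, so it is an isomorphism.

By Proposition \ref{equiv}, there is a unique $V^a$-submodule $\A^-\subset\A_\KK^-$ with $\FF(\A^-)=\cD'$. It contains $\mathbf 1$ and is stable under the left currents. It contains primary vectors and covectors $\Xi$ for which the $\FF\Xi$ are the matrix coefficients of $g^{\pm1}$. The operator from $\A^-$ to $\A^-_\KK/\A^-$ induced by $\Xi(z)$ is killed by $\FF$, so it vanishes by Lemma \ref{reflect}. Hence $\A^-$ contains the subalgebra generated by the currents and the $\Xi$. The image of this subalgebra under $\FF$ contains the generators of $\cD'$, so the subalgebra is all of $\A^-$.

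By the exchange principle and Lemma \ref{rel}(3),
\[
\FF\,\sH^i(N\otimes\A^-)\simeq\sH^i(N\otimes\cD')\simeq\delta_{i,0}N.
\]
This gives the vanishing and $\FF\GG\simeq\mathrm{id}$. In particular, $\FF(\cD)\simeq\A^+\simeq\FF\GG(\A^+)$ as vertex superalgebras. This isomorphism is $\FF\vartheta$ for a module isomorphism $\vartheta\colon\cD\to\GG(\A^+)$. Since $\FF$ is faithful, $\vartheta$ preserves the vacuum and intertwines the currents. By Lemma \ref{reflect} it intertwines the fields $g^{\pm1}(z)$ with those of their images. So $\vartheta$ is an isomorphism of vertex algebras. The exchange principle for $\GG$ now gives $\GG\FF(M)\simeq\sH^0(M\otimes\cD)\simeq M$, compatibly with vertex operators.
\end{proof}

\section{Duality in hook-type $\W$-superalgebras}

\subsection{Hook-type $\W$-superalgebras}
We now regard $\W_\pm(r)$ as algebras over $\cO$. Number the basis vectors of the long block by $1,\dots,r$, and the others by $1',\dots,m'$. We define $\W_\pm(r)$ using the even good grading in which $j$ is in column $j$ and every $i'$ is in column $1$. As usual, this choice only affects the conformal vector; cf.\ \cite{AKM}. The algebra is freely generated by the currents $J$, by invariants of weights $1,\dots,r$, by a vector of weight $1$ and by a covector of weight $r$ \cite{KW}. In particular it is a free module. The \emph{charge} is the eigenvalue of $\tr J_{(0)}$.

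Put $\W_-(0)=\cE$. Let $\W_+(0)$ be $V^\psi$ tensored with the $\beta\gamma$-system $[\beta_i{}_\lambda\gamma_j]=\delta_{ij}$, with the diagonal currents of level $a$. Write $(u,y_0)$ for $(\varphi,\varphi^*)$ or $(\beta,\gamma)$, respectively. Let $\pi_r$ be the Heisenberg algebra with $[h_i{}_\lambda h_j]=\delta_{ij}\psi\lambda$ for $1\leq i,j\leq r$. Set
\begin{equation}\label{yr}
y_r=(\nabla+h_r)\cdots(\nabla+h_1)\,y_0\in\W_\pm(0)\otimes\pi_r .
\end{equation}

We will use the following criterion. Let $V\to V'$ be a homomorphism over $\C$, where the Li filtration of $V$ is separated. Suppose that $\gr V$ and $\gr V'$ are the rings of functions on the arc spaces of smooth irreducible affine superschemes $X$ and $X'$. If $X'\to X$ is \'etale at some point, then $V\to V'$ is injective. Indeed, the map of arc spaces is a formal isomorphism at the corresponding constant arc.

\begin{proposition}\label{miura}
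Let $r\geq1$, with $r>m$ for $\W_-$. There is an embedding $\W_\pm(r)\subset\W_\pm(0)\otimes\pi_r$ which preserves $J$ and is injective modulo $\eps$. Over $K$, its image is generated by $J$, $u$ and $y_r$.
\end{proposition}
\begin{proof}
The Miura map sends $\W_\pm(r)$ to the affine algebra of $\g_0=\gl_{m+1}\oplus\gl_1^{r-1}$ or $\gl_{1|m}\oplus\gl_1^{r-1}$. It is injective at every level \cite{N}. We compose it with the parabolic Wakimoto realization \cite[\S6.3]{Fr}. This sends $e_{i'j'}$ to $J_{ij}$ and $e_{i'1}$ to $u_i$, and it is given on the other generators by
\begin{align*}
e_{1i'}&\mapsto (y_1)_i, & e_{jj}&\mapsto -h_j+\delta_{j,1}\textstyle\sum_i\NO{\beta_i\gamma_i}&&\text{for }\W_+,\\
e_{1i'}&\mapsto \psi^{-1}(y_1)_i, & e_{jj}&\mapsto \psi^{-1}h_j-\delta_{j,1}\textstyle\sum_i\NO{\varphi_i\varphi^*_i}&&\text{for }\W_-.
\end{align*}
Modulo $\eps$, the induced map of superschemes is \'etale at the points where $u=y_0=0$ and $\theta J+h_1$ is invertible. So the composite is injective modulo $\eps$.

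By Genra's theorem \cite{G}, the image of the Miura map over $K$ is the joint kernel of $r-1$ screening operators, one for each simple root $\alpha_j$ of $\gl_r$. For $j\geq2$ the operator is $\int e^{-\alpha_j/\kappa}$, where $\kappa=\psi^{\pm1}$. For $j=1$ it is the integral of the vector of weight $-\alpha_1$ in the top of a Weyl module of $\g_0$. This vector is killed by $u_{(0)}$, and in the Wakimoto realization it becomes $e^{-\alpha_1/\kappa}$. So all the screening operators act on $\pi_r$ only, and they are those of the principal $\W$-algebra of $\gl_r$. They therefore kill the coefficients $p_j$ of the Miura operator
\[
(a\partial+h_r)\cdots(a\partial+h_1)=\sum_{j=0}^r p_j\,(a\partial)^{r-j}.
\]
Now $y_r=\sum_jp_j\nabla^{r-j}y_0$. It lies in the affine algebra of $\g_0$, because $y_1$ does. Hence $y_r\in\W_\pm(r)_K$. By their weights and charges, $u$ and $y_r$ are the vector and covector generators.

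It remains to produce the invariant generators. For $1\leq j\leq r$, put
\[
z_j=\sum_i(u_i)_{(r-j)}(y_r)_i,\qquad \zeta_s\mathbf 1=\sum_i(u_i)_{(s)}(\nabla^sy_0)_i .
\]
By \eqref{nabla}, $\zeta_s$ is a polynomial in the level of $J$ with leading term $m\,s!\,a^s$, so it is nonzero. Set the generators of $\W_\pm(0)$ equal to zero in $R(\W_\pm(0)\otimes\pi_r)$. Then $J$ goes to zero, and $z_j$ goes to $\zeta_{r-j}$ times the $j$-th elementary symmetric polynomial in the $h_i$. These polynomials are algebraically independent. So the class of $z_j$ is not a polynomial in $J,z_1,\dots,z_{j-1}$. By induction on $j$, it can replace the invariant generator of weight $j$.
\end{proof}

At negative levels we need the next result. Its proof uses the translation of $\W$-algebras from \cite{ACF}.

\begin{proposition}\label{negative}
If $\psi_0\in\Q_{<0}$, then $\ov\W_+(n)$ is simple, and it is cofree over $\bg$.
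\end{proposition}
\begin{proof}
We work over $\C$. Let $\g=\gl_{n+m}$, and let $\W^\kappa$ be its hook-type $\W$-algebra at the shifted level $\kappa$. Call $\kappa$ \emph{$d$-singular} if a proper graded ideal of $\W^\kappa$ contains a nonzero vector of weight at most $d$. This is a Zariski closed condition on $\kappa\neq0$, and it fails for generic $\kappa$ \cite[Theorem 3.6]{CL}. So only finitely many levels are $d$-singular. For simplicity it therefore suffices to show that if $\kappa<0$ is $d$-singular, then so is $\kappa-1$.

Let $\cF_\g$ be the fermion algebra of rank $n+m$. The subalgebra $V^\kappa(\g)\subset V^{\kappa-1}(\g)\otimes\cF_\g$ is simple, so the invariant form is nondegenerate on it. The orthogonal projection onto it commutes with the currents and with $\partial$.

Let $C^\kappa$ be the subcomplex of the BRST complex generated by the modified currents of $\g_{\leq0}$ and the ghosts of degree one \cite{KW}. It lies in non-negative degrees and has finite-dimensional weight spaces. Its cohomology is $\W^\kappa$, in degree zero. The space $C^{\kappa-1}\otimes\cF_\g$ is a subcomplex of the BRST complex of $V^{\kappa-1}(\g)\otimes\cF_\g$, and it contains $C^\kappa$. Let $Z\supset\W^\kappa$ be its algebra of cocycles of degree zero. The projection induces a retraction $Z\to\W^\kappa$ which commutes with $\partial$ and with the modes of $\W^\kappa$. By skew-symmetry, a proper graded ideal of $\W^\kappa$ then generates a proper ideal $I$ of $Z$.

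Filter $C^{\kappa-1}\otimes\cF_\g$ by the eigenvalue on $\cF_\g$ of the grading element of $\g$. The part of the differential which involves $\cF_\g$ raises this eigenvalue, and the filtration is finite in each weight. So $\gr Z=\W^{\kappa-1}\otimes\cF_\g$, and $\gr I=I'\otimes\cF_\g$ for a proper ideal $I'$. The components in $\cF_\g$ of an element of $C^\kappa$ have non-positive eigenvalue, and hence non-negative weight. So the leading term of a vector of weight at most $d$ in $I\cap\W^\kappa$ gives a nonzero vector of weight at most $d$ in $I'$. This proves simplicity.

The weight one fields are primary for the conformal vector of the Dynkin grading. So the simple algebra $\ov\W_+(n)$ is self-dual. Since it is free, it is cofree.
\end{proof}

\subsection{Duality in $\W_\pm(r)$}
The kernels at the parameter $\psi_0$ are $\ov\A^\pm$. Let $\KL(\ov\W_\pm(r))$ be the category of graded $\ov\W_\pm(r)$-modules which lie in the Kazhdan--Lusztig category of $\bg$.

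\begin{theorem}\label{main}
Let $m,n\geq1$ and $\psi_0\in\C^\times$.
\begin{enumerate}
\item $\sH^i(\ov\W_+(n)\otimes\ov\A^+)\simeq\delta_{i,0}\,\ov\W_-(n+m)$ as vertex superalgebras.
\item If $\psi_0\notin\Q_{<0}$, then $\sH^i(\ov\W_-(n+m)\otimes\ov\A^-)\simeq\delta_{i,0}\,\ov\W_+(n)$ as vertex algebras. Moreover, $\FF$ and $\GG$ are quasi-inverse equivalences between $\KL(\ov\W_+(n))$ and $\KL(\ov\W_-(n+m))$.
\end{enumerate}
\end{theorem}

The proof is given in \S\ref{proof}.

\begin{corollary}\label{simplequot}
If $\psi_0\notin\Q_{<0}$, then $\FF$ and $\GG$ interchange the simple quotients of $\ov\W_+(n)$ and $\ov\W_-(n+m)$. The affine cosets of the two universal algebras are isomorphic, and so are those of the two simple quotients.
\end{corollary}
\begin{proof}
Graded ideals are the submodules of the vacuum module, and these correspond under the equivalence. The affine coset is the space of maps from shifts of the affine vacuum module. By Proposition \ref{equiv}, the homomorphism $x\mapsto[x\otimes\mathbf 1]$ between the cosets is bijective.
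\end{proof}

\begin{remark}\textup{
The Heisenberg factors can be removed. Write $\ov\W_+(n)=\W^k_{A^+}(n,m)\otimes\pi$. The central current of $\gl_{n+m|m}$ has nonzero level, and by Theorem \ref{main} it is represented by an invariant cocycle of weight one. Subtracting a multiple of the total current $\tr J$, which is a coboundary, we may take this cocycle in $\pi\otimes\ov\A^+$. If $\A'$ is its commutant there, then $\sH^0(\W^k_{A^+}(n,m)\otimes\A')\simeq\W^\ell_{A^-}(n,m)$. This is the form of the isomorphism in \cite{CLNS}.}
\end{remark}

\subsection{Proof of Theorem \ref{main}}\label{proof}
Let $\cD$ have the levels $(-a,a)$. Its reduction on the first side is the equivariant $\W$-algebra $\Weq\supset V^a$ of \cite{A2}. By the exchange principle, Lemma \ref{rel}(3) and Theorem \ref{kernel}(2),
\begin{equation}\label{Feq}
\FF(\Weq)\simeq\Hl(\A^+)\simeq\cE ,
\end{equation}
and the same holds modulo $\eps$.

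The matrix coefficients of $g^{\pm1}$ which have highest weight on the first side give a primary vector $u$ and a primary covector $y_0$ in $\Weq$. All their components commute. Define $y_r\in\Weq\otimes\pi_r$ by \eqref{yr}. We add a multiple of the charge to the grading so that $u$ has weight $1$. Then $y_r$ has weight $r-m$. By \eqref{Fnabla}, $\FF u$ and $\FF y_r$ are nonzero multiples of the elements $u$ and $y_r$ of $\cE\otimes\pi_r$.

The graded algebra $\gr\ov\Weq$ is the ring of functions on the arc space of $B\times\cS$ \cite[\S6]{A2}. At a point $(g,x)$, the matrix $J$ is conjugate to $\pm x$ or its transpose, and $\nabla$ acts on covectors by $y\mapsto yJ$. As in Lemma \ref{oper}, $u$ and $y_0$ are cyclic for $J$. Since $x-f$ is upper triangular,
\begin{equation}\label{cyclic}
y_0J^pu=0\quad(p<m-1),\qquad y_0J^{m-1}u\in\C^\times .
\end{equation}

For $r>m$, let $U_r\subset(\Weq\otimes\pi_r)_K$ be the $V^a$-submodule with $\FF(U_r)=\W_-(r)_K$. It contains $\mathbf 1$. By Lemma \ref{reflect} and Proposition \ref{miura}, it is stable under the fields $u(z)$ and $y_r(z)$.

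\begin{lemma}\label{theta}
There is a homomorphism $\Theta\colon\W_+(0)\to\Weq\otimes\pi_m$ which preserves $J$ and sends $\beta$ to $u$ and $\gamma$ to $\zeta^{-1}y_m$, for some $\zeta\in\cO^\times$. It is injective modulo $\eps$.
\end{lemma}
\begin{proof}
The fields $u$ and $y_{m+1}$ of $U_{m+1}$ have weight $1$. So their images in $\W_-(m+1)$ have weight $1+\frac m2$, and they are odd. In $\W_-(m+1)_K$, Weyl modules with nontrivial top arise only from monomials involving these two generators. Hence the summands whose top is the traceless adjoint representation, an exterior square or a symmetric square start in weight at least $m+2$, $m+2$ and $m+3$, respectively. The corresponding values of $\Delta_\lambda$ are $m$, $m-1$ and $m+1$. So in $U_{m+1}$ all these summands start in weight at least $2$.

The singular terms of the OPEs among $u$ and $y_{m+1}$ have weight at most $1$. It follows that $y_{m+1}(z)y_{m+1}(w)$ is regular, and that the singular terms of $u(z)y_{m+1}(w)$ lie in $W^{-a}\otimes V^a\otimes\pi_{m+1}$ over $K$. Now $y_{m+1}=h_{m+1}y_m+\nabla y_m$. Taking the coefficients of $h_{m+1}^2$ and of $h_{m+1}$ in these two OPEs gives
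\[
y_m(z)y_m(w)\sim0,\qquad u_i(z)(y_m)_j(w)\sim\frac{\zeta\,\delta_{ij}}{z-w}
\]
for a scalar $\zeta$, which lies in $\cO$.

We compute $\zeta$ modulo $\eps$ in the Poisson algebra $R(\ov\Weq\otimes\ov\pi_m)$. There $y_m=y_0\prod_i(J+h_i)$, $\{u_l,y_0\}=0$ and $\{u_l,J_{ij}\}=-\delta_{jl}u_i$. Hence
\[
\{u_l,(y_0J^s)_k\}=-\sum_{p+q=s-1}(y_0J^pu)(J^q)_{lk}.
\]
By \eqref{cyclic} only $s=m$ contributes, and $\zeta$ is a unit. So $u$ and $\zeta^{-1}y_m$ generate a $\beta\gamma$-system. The currents $J_{ij}+\zeta^{-1}\NO{u_i(y_m)_j}$ commute with it and have level $\psi$. This defines $\Theta$.

The functions $(J,u,\gamma)$ are coordinates on the spectrum of $R(\ov\W_+(0))$. The pairs $(J,u)$ with $u$ cyclic and with a given characteristic polynomial form one $B$-orbit, so all such pairs come from $B\times\cS$. Since $y_0$ is cyclic, every covector is of the form $y_0\prod_i(J+h_i)$. So the map from $B\times\cS\times\C^m$ is dominant. Both varieties have dimension $m^2+2m$, so it is generically \'etale. By the criterion before Proposition \ref{miura}, $\Theta$ is injective modulo $\eps$.
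\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $r=n+m$. By Proposition \ref{miura} and Lemma \ref{theta}, we have a homomorphism
\[
\Theta_n\colon\W_+(n)\subset\W_+(0)\otimes\pi_n\longrightarrow\Weq\otimes\pi_{r}
\]
which is injective modulo $\eps$. It sends $J,u,y_n$ to $J,u,\zeta^{-1}y_r$. By \eqref{Feq} it induces a homomorphism
\[
\iota\colon\FF(\W_+(n))\longrightarrow\cE\otimes\pi_r .
\]

\emph{The generic fibre.} The algebra $\W_+(n)_K$ is generated by $J$, $u$ and $y_n$. So its image under $\Theta_n$ lies in $U_r$, and the image of $\iota_K$ lies in $\W_-(r)_K$. The latter image is a subalgebra containing the generators $J,u,y_r$. Hence $\iota_K$ is an isomorphism onto $\W_-(r)_K$.

\emph{Vanishing.} If $\psi_0\notin\Q_{<0}$, then $\ov\A^+$ is free and cofree. If $\psi_0\in\Q_{<0}$, then $\ov\W_+(n)$ is free and cofree by Proposition \ref{negative}. In either case $\sH^i(\ov\W_+(n)\otimes\ov\A^+)=0$ for $i\neq0$, by Lemma \ref{rel}(1). The complex of $\W_+(n)\otimes\A^+$ is free of finite rank over $\cO$ in each weight. So $\FF(\W_+(n))$ is $\cO$-free, and its special fibre is $\sH^0(\ov\W_+(n)\otimes\ov\A^+)$.

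\emph{Injectivity modulo $\eps$.} Let $N$ be the kernel of $\ov\iota$, and let $Q$ be the cokernel of $\ov\Theta_n$. By the exchange principle, $\Hr(N)$ is the kernel of
\[
\sH^0(\ov\W_+(n)\otimes\ov\cE')\longrightarrow\sH^0(\ov\Weq\otimes\ov\pi_r\otimes\ov\cE').
\]
This kernel is a quotient of $\sH^{-1}(Q\otimes\ov\cE')$, which vanishes because $\ov\cE'$ is free. So $\Hr(N)=0$. If $\psi_0\notin\Q_{<0}$, then $N=0$ by Lemma \ref{faithful}(2).

Suppose $\psi_0\in\Q_{<0}$. Then $\Phi=\sH^0(\ov\W_+(n)\otimes-)$ is exact. Let $x\in N$ have weight $d$, and let $I$ be its annihilator in the enveloping algebra of the right currents. A homogeneous element of $\ov\A^+$ killed by $I$ generates a quotient of the module generated by $x$. That quotient is killed by $\Hr$, so the element is zero by Theorem \ref{kernel}(3). The weight $d$ part of the complex involves only a finite-dimensional part of $\ov\A^+$. So there are finitely many homogeneous elements of $I$ whose joint kernel $M\subset\ov\A^+$ satisfies $\Phi(M)_d=0$. By exactness, $\Phi(M)$ is their joint kernel on $\Phi(\ov\A^+)$, which contains $x$. Thus $x=0$, and again $N=0$.

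\emph{Conclusion.} Both $\FF(\W_+(n))$ and $\W_-(r)$ map into $\cE\otimes\pi_r$, injectively modulo $\eps$, and their images span the same $K$-subspace. So each image is the intersection of that subspace with $\cE\otimes\pi_r$. Hence $\FF(\W_+(n))\simeq\W_-(r)$ over $\cO$, and reducing modulo $\eps$ proves (1).

If $\psi_0\notin\Q_{<0}$, Theorem \ref{inverse} gives the vanishing in (2) and the isomorphism $\GG(\ov\W_-(r))\simeq\GG\FF(\ov\W_+(n))\simeq\ov\W_+(n)$. The functors $\FF$ and $\GG$ take modules over an algebra to modules over its convolution. By the last assertion of Theorem \ref{inverse}, they are quasi-inverse on these module categories. This proves (2).
\end{proof}

\appendix
\section{Proofs of Propositions \ref{DS} and \ref{product}}\label{app}

\subsection{Proof of Proposition \ref{DS}}
For modules killed by $\eps$, the statements are in \cite[\S4]{A1}, and the character of $H(\ov\weyl_\lambda)$ is in \cite{AF}. The complex of a Weyl module over $\cO$ is the tensor product of a complex homotopy equivalent to $\cO$ and a subcomplex with free weight spaces of finite rank; see \cite[\S15.2]{FBZ} and \cite{KW}. So for Weyl modules, the vanishing and freeness follow from the special fibre.

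A torsion module is a union of finite extensions of modules killed by $\eps$, so the vanishing holds for it. A finitely generated torsion-free module $M$ contains a finite direct sum of Weyl modules with torsion quotient, so the vanishing holds for $M$. The general case follows by taking extensions and unions.

The map $R(H(M))\to R(M)\otimes_{\C[\bg^*]}\C[\cS]$ is induced by applying $R$ to the complex. Both sides are right exact in $M$. The map is bijective for Weyl modules by Nakayama's lemma. The right side is exact on extensions of Weyl modules, so the map is bijective for modules with a finite Weyl filtration. Every module has a presentation by direct sums of these.\qed

\subsection{Proof of Proposition \ref{product}}
We may assume that $M$ and $N$ are finitely generated. Then $M=U(L^-\bg)M_0$ and $N=U(L^-\bg)N_0$, where $M_0$ and $N_0$ are graded $\bg[t]$-submodules which are finitely generated over $\cO$. Put $U=M\cdot N$ and $Z=H(M)\cdot H(N)$, so that $Z$ is a $W^\kappa$-submodule of $H(U)$. Since $H(U)$ is bounded below, it suffices by \eqref{fibre} to show that $Z$ maps onto $U_\chi$.

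Write $C(M)$ for the BRST complex. Let $\mathcal P$ consist of the ghost fields and the fields $e_{ij}-\tr(fe_{ij})\mathbf 1$. Each of them is homogeneous for the weight grading of the reduction. We have
\[
C(M)\Big/\sum_{p\in\mathcal P,\ j\geq1}p_{(-j)}C(M)=M_\chi .
\]
The projection $\pr$ onto $M_\chi$ kills the image of the differential, and it induces the map \eqref{fibre}. Put $T=U_\chi/\pr(Z)$. For $x\in C(M)$ and $y\in C(N)$, let $\langle x,y\rangle\in T((z))$ be the image of $Y(x,z)y$. It vanishes when $x$ and $y$ are cocycles, and we must show that it always vanishes.

Since $\pr$ kills the images of the modes $p_{(-j)}$, the normal ordering and commutator formulas give, for $j\geq1$,
\begin{equation}\label{ward}
\langle p_{(-j)}x,y\rangle\in\sum_{i\geq0}\C[z^{\pm1}]\langle x,p_{(i)}y\rangle,\qquad
\langle x,p_{(-j)}y\rangle\in\sum_{i\geq0}\C[z^{\pm1}]\langle p_{(i)}x,y\rangle .
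\end{equation}
In both relations the sum of the weights of the two arguments drops by $i+j\geq1$. The total degree also drops, where degree refers to the filtration by the original grading of $\mathcal A$, with all ghosts in degree $\frac12$.

By induction on the degree, $\langle x,y\rangle$ is therefore a combination of terms $\langle x_0,y_0\rangle$, with $x_0\in M_0$ and $y_0\in N_0$, whose total weight is no larger. The weights of $M_0$ and $N_0$ are bounded below. So $\langle x,y\rangle=0$ when the total weight is small enough.

Now use induction on the total weight. Let $x$ and $y$ be homogeneous. By \eqref{fibre}, there are cocycles $\tilde x$ and $\tilde y$ of the same weights with $\pr\tilde x=\pr x$ and $\pr\tilde y=\pr y$. By \eqref{ward}, $\langle x,y\rangle-\langle\tilde x,\tilde y\rangle$ is a combination of terms of smaller total weight. Hence $\langle x,y\rangle=0$. So $T=0$.\qed

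\begin{thebibliography}{CGNS}

\bibitem[AFO]{AFO} M. Aganagic, E. Frenkel, A. Okounkov, \emph{Quantum $q$-Langlands correspondence}, Trans. Moscow Math. Soc. 79 (2018).

\bibitem[A1]{A1} T. Arakawa, \emph{Associated varieties of modules over Kac--Moody algebras and $C_2$-cofiniteness of $W$-algebras}, Int. Math. Res. Not. (2015).

\bibitem[A2]{A2} T. Arakawa, \emph{Chiral algebras of class $\mathcal S$ and Moore--Tachikawa symplectic varieties}, arXiv:1811.01577.

\bibitem[ACF]{ACF} T. Arakawa, T. Creutzig, B. Feigin, \emph{Urod algebras and translation of $W$-algebras}, Forum Math. Sigma 10 (2022).

\bibitem[ACL]{ACL} T. Arakawa, T. Creutzig, A. Linshaw, \emph{$W$-algebras as coset vertex algebras}, Invent. Math. 218 (2019).

\bibitem[AF]{AF} T. Arakawa, E. Frenkel, \emph{Quantum Langlands duality of representations of $\W$-algebras}, Compos. Math. 155 (2019).

\bibitem[AKM]{AKM} T. Arakawa, T. Kuwabara, F. Malikov, \emph{Localization of affine $W$-algebras}, Comm. Math. Phys. 335 (2015).

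\bibitem[AG]{AG} S. Arkhipov, D. Gaitsgory, \emph{Differential operators on the loop group via chiral algebras}, Int. Math. Res. Not. (2002).

\bibitem[CDS]{CDS} T. Creutzig, X. Dai, B. Song, \emph{Feigin--Semikhatov duality at the critical level}, arXiv:2607.02155.

\bibitem[CDN]{CDN} T. Creutzig, G. Dhillon, S. Nakatsuka, \emph{The Kazhdan--Lusztig category of $W$-algebras of simply-laced Lie algebras at irrational levels}, arXiv:2603.04667.

\bibitem[CG]{CG} T. Creutzig, D. Gaiotto, \emph{Vertex algebras for S-duality}, Comm. Math. Phys. 379 (2020).

\bibitem[CGN]{CGN} T. Creutzig, N. Genra, S. Nakatsuka, \emph{Duality of subregular $\W$-algebras and principal $\W$-superalgebras}, Adv. Math. 383 (2021).

\bibitem[CGNS]{CGNS} T. Creutzig, N. Genra, S. Nakatsuka, R. Sato, \emph{Correspondences of categories for subregular $\W$-algebras and principal $\W$-superalgebras}, Comm. Math. Phys. 393 (2022).

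\bibitem[CL]{CL} T. Creutzig, A. Linshaw, \emph{Trialities of $\W$-algebras}, Camb. J. Math. 10 (2022).

\bibitem[CLNS]{CLNS} T. Creutzig, A. Linshaw, S. Nakatsuka, R. Sato, \emph{Duality via convolution of $\W$-algebras}, arXiv:2203.01843.

\bibitem[CMY]{CMY} T. Creutzig, R. McRae, J. Yang, \emph{The Kazhdan--Lusztig category of $\mathfrak{osp}_{1|2n}$ at irrational levels}, arXiv:2609.28094.

\bibitem[FF]{FF} B. Feigin, E. Frenkel, \emph{Duality in $W$-algebras}, Int. Math. Res. Not. (1991).

\bibitem[Fr]{Fr} E. Frenkel, \emph{Langlands correspondence for loop groups}, Cambridge Univ. Press, 2007.

\bibitem[FBZ]{FBZ} E. Frenkel, D. Ben-Zvi, \emph{Vertex algebras and algebraic curves}, 2nd ed., Amer. Math. Soc., 2004.

\bibitem[FKW]{FKW} E. Frenkel, V. Kac, M. Wakimoto, \emph{Characters and fusion rules for $W$-algebras via quantized Drinfeld--Sokolov reduction}, Comm. Math. Phys. 147 (1992).

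\bibitem[FGZ]{FGZ} I. Frenkel, H. Garland, G. Zuckerman, \emph{Semi-infinite cohomology and string theory}, Proc. Nat. Acad. Sci. USA 83 (1986).

\bibitem[GR]{GR} D. Gaiotto, M. Rap\v{c}\'ak, \emph{Vertex algebras at the corner}, J. High Energy Phys. (2019).

\bibitem[G]{G} N. Genra, \emph{Screening operators for $\W$-algebras}, Selecta Math. 23 (2017).

\bibitem[KW]{KW} V. Kac, M. Wakimoto, \emph{Quantum reduction and representation theory of superconformal algebras}, Adv. Math. 185 (2004).

\bibitem[M]{M} Y. Moriwaki, \emph{Quantum coordinate ring in WZW model and affine vertex algebra extensions}, arXiv:2111.11357.

\bibitem[N]{N} S. Nakatsuka, \emph{On Miura maps for $\W$-superalgebras}, arXiv:2005.10472.

\bibitem[S]{S} D. Simon, \emph{Representation theory of the principal equivariant affine $\W$-algebra and Langlands duality}, arXiv:2510.06990.

\end{thebibliography}

\end{document}
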